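\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\Large\bf Nariai black holes with a rolling quintessence field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

The known Nariai black holes with quintessence are limits of the Kiselev metric, whose source is not a quintessence field. We prove that Nariai black holes exist for a canonical scalar field with an exponential potential $V$, for every state parameter $-1<\omega<-\frac13$. They develop from smooth data on $\mathbb R^3$ which are exactly Friedmann outside a ball. The region between the black hole horizon and the cosmological horizon is conformal to part of $dS_2\times S^2$. The two horizons have equal radii, which grow linearly in time forever. Thus a black hole can grow as fast as a quintessence universe. We also prove that every future complete, spherically symmetric black hole horizon in this theory obeys $\liminf Vr^2\le 2/|1+3\omega|$ in units $8\pi G=1$. The Nariai black holes attain this bound.

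\bigskip
{\it Key words}: quintessence, Nariai, black hole, event horizon, area bound

\section{Introduction}

Quintessence is a scalar field whose potential accelerates the expansion of the universe \cite{copeland}. An exponential potential gives a constant state parameter $\omega$, and the cosmological constant $\Lambda$ is the limiting case $\omega=-1$. In that case the radius of a black hole obeys $\Lambda r^2\le1$ \cite{hsn,mkni}. Equality holds for the Nariai black hole, whose two horizons have the same size. This paper extends both the Nariai black hole and, in spherical symmetry, the bound to quintessence.

Fernando \cite{fernando} showed that the Kiselev black hole \cite{kiselev} has a Nariai limit $dS_2\times S^2$ for $-1<\omega<-\frac13$, and treated the charged case in \cite{fernando2}. Visser \cite{visser} later stressed that Kiselev's source is an anisotropic medium and cannot be a rolling scalar field. With a rolling field the space-time is not static, and its event horizon can only be located by controlling the whole future evolution. Slowly rolling fields were treated perturbatively by Gregory, Kastor and Traschen \cite{gkt} and by Montero, Van Riet and Venken \cite{montero}.

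A Nariai black hole in such a universe has to keep pace with a growing cosmological horizon. Bean and Magueijo \cite{bean} proposed that accretion of quintessence allows growth at this rate. Harada, Maeda and Carr \cite{hmc} excluded self-similar black holes in an exactly Friedmann background. Growing black holes were found numerically for a perfect fluid with imaginary sound speed \cite{mhc}, while for the scalar field Kyo, Harada and Maeda \cite{kyo} obtained asymptotic expansions at large distance. The review \cite{chm} leaves open whether a black hole can grow as fast as a quintessence universe. Theorem 1 below shows that it can, by means of a solution which is self-similar between its horizons but not globally. Theorem 2 shows that no spherical black hole can stay larger than this one by a fixed factor. To our knowledge both results are new.

Several ingredients come from earlier work. Kantowski-Sachs models with an exponential potential were studied by Burd and Barrow \cite{burd} and by Coley and Goliath \cite{coley}, and the local geometry between our horizons is a known saddle point of that system. The role of the Nariai solution as a threshold between collapse and expansion was studied for $\omega=-1$ by Beyer and collaborators \cite{beyer}. The idea of gluing an exact extremal horizon into regular data is due to Kehle and Unger \cite{kehle}. Tapia del Moral \cite{tapia} recently formed the Nariai geometry from data on $S^3$ with $\Lambda>0$ and a massive scalar field. Ringstr\"om \cite{ringstrom} proved the stability of the Friedmann solution under small perturbations. Our exterior is far from that solution, and we control it by a maximum principle.

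Section 2 contains the field equations and two lemmas. Section 3 describes the Friedmann and Nariai solutions. The black hole is constructed in section 4, and the bound on the horizon is proved in section 5. Section 6 compares the result with the static Nariai black holes, and section 7 concludes.

\section{Black holes surrounded by a quintessence field}

We set $8\pi G=1$. The field equations are
\begin{equation}
R_{\alpha\beta}=\partial_\alpha\phi\,\partial_\beta\phi+Vg_{\alpha\beta},\qquad
\Box\phi=\frac{dV}{d\phi},\qquad V=V_0e^{-\lambda\phi},
\end{equation}
with $V_0>0$ and $\lambda^2=3(1+\omega)$. Here $\omega$ is the state parameter of the Friedmann solution, and $-1<\omega<-\frac13$ means $0<\lambda^2<2$. Where $\nabla\phi$ is timelike the field has density $\rho_q=V-\frac12(\nabla\phi)^2$ and pressure $p_q=\rho_q-2V$. We will use the constants
\begin{equation}
\gamma=\frac{\lambda^2}{2-\lambda^2},\qquad
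\mu_N=1+\frac{2}{\lambda^2}=2+\frac1\gamma,\qquad
\mu_F=3-\frac{\lambda^2}{2}.
\end{equation}
Note that $1+\gamma=2/|1+3\omega|$, and that $\mu_N$ and $\mu_F$ both exceed $2$.

\subsection{Field equations}

For a spherically symmetric metric $ds^2=-A\,du\,dv+r^2d\Omega^2$, put
\begin{equation}
z=Vr^2,\qquad N=\frac{4r_ur_v}{A}=-(\nabla r)^2,\qquad
\psi=\ln\frac{z}{1+\gamma},\qquad W=r\psi .
\end{equation}
Both $u$ and $v$ increase to the future, and the outgoing light rays are the lines of constant $u$. A sphere is trapped if $r_u<0$ and $r_v<0$. The field equations become
\begin{gather}
(r^2)_{uv}=\tfrac12A(z-1),\label{e1}\\
r\phi_{uv}+r_u\phi_v+r_v\phi_u=\tfrac14\lambda ArV,\label{e2}\\
(\ln A)_{uv}=\tfrac12AV-2r_{uv}/r-\phi_u\phi_v,\label{e3}\\
(r_u/A)_u=-r\phi_u^2/(2A),\qquad (r_v/A)_v=-r\phi_v^2/(2A).\label{e4}
\end{gather}
By (\ref{e4}), $r$ is a concave function of the affine parameter on a radial light ray. Hence a ray on which $r\to\infty$ is future complete, and a ray through a trapped sphere is not. Equations (\ref{e1}) and (\ref{e2}) give
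\begin{equation}\label{W}
r_{uv}=\frac{A}{4r}(z-1-N),\qquad
W_{uv}=\psi\,r_{uv}+\frac{A}{2r}\,(e^\psi-1).
\end{equation}

In a region where $r_u>0$, $r_v>0$ and $z>1$, define
\begin{equation}
D_u=\frac{r}{r_u}\partial_u,\quad D_v=\frac{r}{r_v}\partial_v,\quad
a=D_v\psi,\quad b=D_u\psi,\quad \mu=\frac{z-1}{N}.
\end{equation}
The operators $D_u$ and $D_v$ are derivatives with respect to $\ln r$ along the light rays. Define also
\begin{equation}
\sigma(\psi)=\frac{2(e^\psi-1)}{z-1}=2-\frac{\lambda^2z}{z-1},\qquad
F(\psi,b)=\mu_N+\frac{b\,(b-2\sigma)}{2\lambda^2}.
\end{equation}
Since $\lambda D_u\phi=2-b$, equations (\ref{e4}) and (\ref{W}) give
\begin{gather}
D_u\ln r_v=\mu-1,\qquad D_u\ln N=\mu-1-\frac{(2-b)^2}{2\lambda^2},\label{t1}\\
D_ua=-(\mu-1)a-b+\mu\sigma,\label{t2}\\
D_u\mu=\mu\,\big(F(\psi,b)-\mu\big).\label{t3}
\end{gather}
The same equations hold with $u\leftrightarrow v$ and $a\leftrightarrow b$. The function $\sigma$ is increasing, with $\sigma(0)=0$, $\sigma'(0)=2/\gamma$ and $\sigma(\infty)=\sigma_F\equiv2-\lambda^2$. Therefore, for every $b$,
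\begin{equation}\label{F}
F\ge\mu_N-\frac{\sigma^2}{2\lambda^2}>\mu_N-\frac{\sigma_F^2}{2\lambda^2}=\mu_F>2
\qquad\mbox{when }\psi\ge0 .
\end{equation}
The equation for $W$ takes the form
\begin{equation}\label{pos}
W_{uv}=\Gamma\,\frac{r_ur_v}{r^2}\,W,\qquad \Gamma=\mu-1+\mu\,\frac{\sigma(\psi)}{\psi}.
\end{equation}
The coefficient $\Gamma$ is smooth, and it is positive when $\mu\ge1$. In that case Picard iteration shows that if $W,W_u,W_v$ are all $\ge0$, or all $\le0$, initially, then they remain so.

\subsection{Two lemmas}

We always work in the maximal globally hyperbolic development of smooth data \cite{cbg}. The past of a point means its causal past down to the initial surface. Away from $r=0$, equations (\ref{e1})--(\ref{e3}) are semilinear wave equations in two dimensions. We use the standard fact that the solution continues as long as $\ln r$, $\ln A$, $\phi$ and their first derivatives stay bounded.

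\begin{lemma}
Let $\mathcal P$ be the past of a point or of a future inextendible outgoing ray. Assume that $\mathcal P$ meets the initial curve, which may have spacelike and null pieces, inside a compact set $\mathcal C$. Assume that $r_u,r_v>0$, $\mu\ge\mu_0>2$ and $|\sigma|\le s$ on $\mathcal P\cup\mathcal C$. Then on $\mathcal P$
\begin{equation}\label{mp}
|a|,|b|\le\max\Big\{\max_{\mathcal C}|a|,\ \max_{\mathcal C}|b|,\ \frac{\mu_0s}{\mu_0-2}\Big\},
\end{equation}
and $\mu$ is bounded. In the case of a ray, $r\to\infty$ along it.
\end{lemma}

\begin{proof}
Let $B$ be the maximum of $|a|$ and $|b|$ over the past of a point of $\mathcal P$, attained say by $|a|$. Suppose $B$ exceeds the right side of (\ref{mp}). Then it is attained off $\mathcal C$, and there (\ref{t2}) gives $D_u|a|\le-(\mu-2)B+\mu s<0$. So $|a|$ is larger slightly to the past, which is a contradiction. Now $F$ is bounded, and (\ref{t3}) bounds $\mu$.

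If $r$ is bounded on the ray, then it is bounded on $\mathcal P$. Integrating $D_u\psi=b$, (\ref{t1}) and its mirror image over a bounded range of $\ln r$ bounds $\psi$, $\ln r_u$, $\ln r_v$ and $\ln N$. This bounds $\ln A$, $\phi$, $\phi_u$ and $\phi_v$, and (\ref{e3}) bounds the derivatives of $\ln A$. The ray could then be extended.
\end{proof}

Consider decreasing nonempty sets $\mathcal A_K$ in a region where $r_u,r_v>0$. We call them {\it late sets} if for all $K$ and $L$ there is a $K'$ with the following property: both past directed radial light rays from any point of $\mathcal A_{K'}$ stay in $\mathcal A_K$ until $\ln r$ has dropped by $L$. For a bounded function $Y$ put $\overline Y=\lim_{K\to\infty}\sup_{\mathcal A_K}Y$. The next lemma is a form of the familiar approximate maximum principle.

\begin{lemma}
Let $Y$ be smooth and bounded, and let $D$ be $D_u$ or $D_v$. There are points $o_j\in\mathcal A_j$ with $Y(o_j)\to\overline Y$ and $\liminf DY(o_j)\ge0$.
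\end{lemma}

\begin{proof}
Take $K=j$, $L>2j\sup|Y|$, and a point $o\in\mathcal A_{K'}$ with $Y(o)>\overline Y-1/j$. Follow the ray tangent to $D$ back from $o$ until $\ln r$ has dropped by $L$. Let $o_j$ maximize $Y+j^{-1}\ln r$ on this segment. It is not the past endpoint, so $DY(o_j)\ge-1/j$. Also $Y(o_j)\ge Y(o)$.
\end{proof}

\section{Friedmann and Nariai solutions}

The flat Friedmann solution has scale factor $t^{2/\lambda^2}$. Its Hubble rate $H$ satisfies $\dot\phi=\lambda H$ and $V=\mu_FH^2$. On a sphere with $h=rH>1$,
\begin{equation}\label{frw}
z=\mu_Fh^2,\quad N=h^2-1,\quad a=2-\frac{\lambda^2h}{h+1},\quad b=2-\frac{\lambda^2h}{h-1}.
\end{equation}

The second solution we need is the Kantowski-Sachs scaling solution \cite{burd,coley}, which we write as
\begin{equation}\label{nar}
ds^2=r^2\left[(1+2\gamma)\,\frac{-d\eta^2+dx^2}{\eta^2}+d\Omega^2\right],\quad
r=\Big(-\frac{\eta}{\gamma}\Big)^{-\gamma},\quad Vr^2=1+\gamma .
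\end{equation}
Here $\eta<0$. With $u=\eta-x$ and $v=\eta+x$, substitution verifies (\ref{e1})--(\ref{e4}), and
\begin{equation}
\psi=a=b=0,\qquad \mu=\mu_N,\qquad N=\frac{\gamma^2}{1+2\gamma}.
\end{equation}
The metric in brackets is that of $dS_2\times S^2$, so we call (\ref{nar}) the Nariai solution. In terms of the proper time $t$ at fixed $x$,
\begin{equation}\label{lin}
r=\frac{\gamma\,t}{\sqrt{1+2\gamma}} .
\end{equation}
By itself (\ref{nar}) is a homogeneous cosmology, with no trapped spheres and no Friedmann region. The next section turns its null surface $u=0$ into the event horizon of a black hole.

\section{Nariai black hole with the quintessence field}

\begin{theorem}
Let $-1<\omega<-\frac13$. There are smooth, complete, spherically symmetric data on $\mathbb R^3$ with no trapped spheres, which outside a ball agree with a constant time slice of the Friedmann solution, and whose future development has the following properties.
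\begin{enumerate}
\item[(a)] The region $u\le0$, $v\le0$ is the part $-\gamma\le\eta<0$, $|x|\le-\eta$ of the Nariai solution (\ref{nar}).
\item[(b)] Every outgoing ray with $u<0$ is future complete. Along it
\begin{equation}\label{asym}
r\to\infty,\qquad Vr^2\to\infty,\qquad \frac{p_q}{\rho_q}\to\omega,\qquad \frac{3(1+N)}{\rho_qr^2}\to1 .
\end{equation}
\item[(c)] Every outgoing ray with sufficiently small $u>0$ passes through a trapped sphere and is future incomplete.
\end{enumerate}
\end{theorem}

The last limit in (\ref{asym}) is the Friedmann equation, so the rays with $u<0$ end at the infinity of the surrounding universe. The boundary of the past of this infinity is $u=0$. It is the black hole event horizon, and by (c) there is collapse immediately behind it. The surface $v=0$ is the cosmological horizon of the observer at $x=0$. By (a), both horizons have the radius (\ref{lin}).

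\subsection{Initial data}

Write the spatial metric as $dl^2+r^2d\Omega^2$. Let $U$ and $\Pi$ be the derivatives of $r$ and $\phi$ along the future unit normal, and let $k$ be the radial extrinsic curvature. With $'=d/dl$ and $\rho=\frac12(\Pi^2+\phi'^2)+V$, the constraints are
\begin{equation}\label{con}
2krU+U^2+1-r'^2-2rr''=r^2\rho,\qquad U'-kr'=-\tfrac12r\Pi\phi' .
\end{equation}
Where $U>0$ the first equation simply determines $k$.

The main part of the slice is a cylinder $r=1$. On it we put $dx=U\,dl$, $u=-\gamma-x$ and $v=x-\gamma$. Then $r_u=r_v=\frac12$ and $N=U^2$. With $c=2-\lambda\Pi/U$ we have $a=c+\psi_x$ and $b=c-\psi_x$, and the second constraint becomes
\begin{equation}\label{cyl}
\lambda^2(\ln\mu)_x=(c-\sigma)\,\psi_x .
\end{equation}
Any smooth $\psi,c,\mu$ with $z>1$ and $\mu>0$ which satisfy (\ref{cyl}) define data.

\medskip\noindent{\it Middle part.} For $|x|\le\gamma$ take $\psi=c=0$ and $\mu=\mu_N$. These are the data of (\ref{nar}) at $\eta=-\gamma$, so uniqueness in the domain of dependence gives (a). Since $r\to\infty$ as $v\to0$ on $u=0$, the development has no point with both $u\ge0$ and $v\ge0$.

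\medskip\noindent{\it Inner part.} For $x<-\gamma$ and small $u>0$ take $\psi=-e^{-1/u}$ and $c=-\psi_x$, and solve (\ref{cyl}) for $\mu$. Thus
\begin{equation}\label{in}
\psi=-e^{-1/u},\qquad a=0,\qquad b=-2u^{-2}e^{-1/u}.
\end{equation}
A little further to the left, cut off $\psi_x$ smoothly to zero, keeping $c=-\psi_x$. Then $\phi$ and $U$ become constants, as close as we like to their Nariai values. Those values satisfy
\[
3(1+U^2)=\frac{3(1+\gamma)^2}{1+2\gamma}>1+\gamma=V .
\]
Where $\phi'=0$, the function $\Pi$ is free. We change it smoothly to a constant for which $\rho=3(1+U^2)>3$.

Now close the cylinder with a ball, keeping $\phi$ and $\Pi$ constant. Choose $l_1$ with $3/\rho<l_1^2<1$. Choose a smooth nondecreasing $r(l)$ which equals $l$ for $l\le l_1$ and equals $1$ near the cylinder, and put
\begin{equation}
U^2=\tfrac13\rho r^2-1+r'^2 .
\end{equation}
This is positive for $l>0$. The first constraint gives $kU=\frac13\rho r+r''$, and the second then holds identically. Near $l=0$ the data are flat, homogeneous and isotropic, so the center is smooth.

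\medskip\noindent{\it Outer part.} For $x>\gamma$ and small $v>0$ take $\psi=e^{-1/v}$ and $c=\psi_x$. Here $\mu>2$ and $c>0$. Using $\psi$ as the coordinate, (\ref{cyl}) reads
\begin{equation}\label{c}
c=\sigma+\lambda^2\,\frac{d\ln\mu}{d\psi}.
\end{equation}
We join these data to those on the spacelike cylinder $r=1$, $h>1$ of the Friedmann solution. On that cylinder (\ref{frw}) gives $\psi_x=\lambda^2h/(h^2-1)>0$. As $h\to\infty$, both $\psi$ and $x$ tend to infinity, while $\mu\to\mu_F$, $d\mu/d\psi\to0$ and $b\to\sigma_F>0$.

First extend $\mu(\psi)$, defining $c$ by (\ref{c}). Cut off $d\ln\mu/d\psi$ to zero over a short interval. This keeps $\mu>2$. It also keeps $c>0$, since the new $c$ is a convex combination of the old one and $\sigma$. Hold $\mu$ constant up to a large value $\psi=L$. On $[L,2L]$, interpolate $\ln\mu$ to its Friedmann value with a cutoff function of $\psi/L$. For large $L$ we have $\mu>2$ there, and $c$ is close to $\sigma_F$.

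Next choose $\psi_x$ as a smooth function of $\psi$ with $0<\psi_x\le c$, equal to the given functions at the two ends. The data are now Friedmann for $x$ beyond some $x_F$. For all $x>\gamma$ we have $\psi>0$, $a>0$ and $b\ge0$, and so
\begin{equation}\label{out}
\mu>2,\qquad W>0,\qquad W_u>0,\qquad W_v>0 .
\end{equation}

Because the Friedmann solution accelerates, the outgoing ray from $x_F$ reaches only a finite comoving radius. Its past therefore meets the cylinder in $x\le x_1$ for some finite $x_1$. In Friedmann conformal coordinates the cylinder is a graph with slope between $-1$ and $0$. Beyond $x_1$ we cut off this slope to zero, so that the slice ends as a surface of constant time. The data are now complete. They satisfy $U+r'>0$ everywhere, so no sphere is trapped.

\subsection{Exterior region}

Rays which start at $x\ge x_F$ lie in the Friedmann solution and satisfy (b). All other rays with $u<0$ lie in the development of the compact interval $-\gamma\le x\le x_1$.

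In this development, suppose that $z>1$ and $\mu>1$ in the past of a point. Then $r_u,r_v>0$ there by (\ref{e1}), and $W,W_u,W_v\ge0$ by (\ref{pos}) and (\ref{out}). Hence $z\ge1+\gamma$. By (\ref{t3}) and (\ref{F}), $\mu\ge\mu_0>2$, where $\mu_0$ is the smaller of $\mu_F$ and the minimum of $\mu$ on the interval. These bounds improve the assumed ones, so by continuity they hold throughout. Lemma 1 now shows that $r\to\infty$ on each ray, so each ray is complete.

Fix such a ray. It contains a point with $v=v_1>0$. Let $\mathcal T$ be the part of the past of the ray with $v\ge v_1$. The past boundary of $\mathcal T$ has compact closure. On this closure $W$, $W_u$ and $W_v$ are strictly positive, by (\ref{out}) and integration of (\ref{pos}).

Let $f(\ln r)$ solve $f'=\epsilon\sigma(f)$ with $f(0)>0$, where $\epsilon>0$ obeys $\epsilon+\epsilon^2\sup_{\psi\ge0}\sigma'\le1$. Then $f\to\infty$ as $r\to\infty$, and
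\begin{equation}
(rf)_{uv}=\frac{r_ur_v}{r}\big[(\mu-1)f+\mu f'+f''\big]
\le\frac{r_ur_v}{r}\big[(\mu-1)f+\mu\sigma(f)\big].
\end{equation}
Comparison with (\ref{pos}) shows that $Z=W-rf$ has $Z_{uv}\ge0$ wherever $Z\ge0$. For small $f(0)$, the functions $Z,Z_u,Z_v$ are positive on the past boundary of $\mathcal T$, and so they stay positive. Thus $\psi>f(\ln r)$ in $\mathcal T$. It follows that $z\to\infty$ and $\sigma\to\sigma_F$ uniformly as $r\to\infty$.

The sets $\mathcal A_K=\mathcal T\cap\{r\ge K\}$ are late sets. Let $R\ge0$ be the largest value of $\overline Y$ among $Y=\pm(a-\sigma_F)$ and $Y=\pm(b-\sigma_F)$. Equation (\ref{t2}) can be written as
\[
D_u(a-\sigma_F)=-(\mu-1)(a-\sigma_F)-(b-\sigma_F)+\mu(\sigma-\sigma_F).
\]
Lemma 2, applied to this equation or its mirror image, gives $0\le-(\mu_0-1)R+R$. Hence $R=0$. Then $F\to\mu_F$, and Lemma 2 applied to $\pm\mu$ in (\ref{t3}) gives $\mu\to\mu_F$. Consequently
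\begin{equation}
\frac Nz\to\frac1{\mu_F},\qquad
-\frac{(\nabla\phi)^2}{V}=\frac{N(2-a)(2-b)}{\lambda^2z}\to\frac{\lambda^2}{\mu_F},\qquad
\frac{\rho_q}{V}\to\frac3{\mu_F}.
\end{equation}
These limits give (\ref{asym}), which proves (b).

\subsection{Interior region}

We show that rays just behind the horizon leave the Nariai solution along one particular homogeneous solution, and that this solution collapses. Below, $C$ denotes positive constants which depend only on $\omega$. We fix a small $\delta>0$, also depending only on $\omega$, and put $\beta=1/(2\gamma)$.

Choose $u_1<1/e$ so that the data for $0<u\le u_1$ are given by (\ref{in}) and satisfy $|\psi|,|b|,|\mu-\mu_N|\le\delta^2$. Let $\mathcal R$ be the set of points with $0<u\le u_1$ such that $|\psi|\le\delta$ throughout their past.

\medskip\noindent{\it Step 1: bounds in $\mathcal R$.} Here $z>1$, so $r_u,r_v>0$ by (\ref{e1}). As long as $\mu\ge2+\beta$, Lemma 1 gives $|a|,|b|\le C\delta$, and (\ref{t3}) then gives $|\mu-\mu_N|\le C\delta^2$. Since $\mu_N=2+2\beta$, these bounds hold in all of $\mathcal R$ by continuity. By (\ref{pos}) and (\ref{in}), the functions $W,W_u,W_v$ are negative in $\mathcal R$. Therefore
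\begin{equation}
P=D_v\ln|W|=1+\frac a\psi,\qquad Q=D_u\ln|W|=1+\frac b\psi
\end{equation}
are positive. From (\ref{t1}) and (\ref{pos}),
\begin{equation}\label{PQ}
D_uP=\Gamma-(\mu-2)P-PQ,\qquad D_vQ=\Gamma-(\mu-2)Q-PQ,
\end{equation}
where $1\le\Gamma\le C$.

On the cylinder, $P=1$ and $Q=1+2/u^2$. On an ingoing ray which enters $\mathcal R$ through the horizon, $P\to0$ as $u\to0$. Indeed $W_v=0$ at $u=0$ and $|W|$ increases with $u$, so (\ref{pos}) gives $W_v=O(uW)$ at fixed $v$. We now drop the term $-PQ$ in (\ref{PQ}) and integrate. We also integrate $D_v\ln|\psi|=P-1$ and $D_v\ln(r_u/r)=\mu-2$. The result is
\begin{equation}\label{est}
P\le C,\qquad Q\le C+\frac{3}{u^2r^{\beta}},\qquad |\psi|\le e^{-1/u}r^C,\qquad \frac{r_u}{r}\ge\frac{r^\beta}{2}.
\end{equation}

\medskip\noindent{\it Step 2: late sets.} For $K\ge2/\beta$ let $\mathcal A_K=\mathcal R\cap\{r\ge u^{-K}\}$. If an outgoing ray stays in $\mathcal R$, it enters every $\mathcal A_K$ by Lemma 1. If it does not, it has a last point in $\mathcal R$, and the past of that point contains a point with $\psi=-\delta$. By (\ref{est}),
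\begin{equation}\label{far}
r^C\ge\delta\,e^{1/u}\qquad\mbox{at every point of $\mathcal R$ with }\psi=-\delta .
\end{equation}
Such points lie in any given $\mathcal A_K$ once $u$ is small. So no $\mathcal A_K$ is empty.

Start from a point of $\mathcal A_{K'}$ with coordinate $u$, and follow a ray back until $\ln r$ has dropped by $L$. On the way $r\ge u^{-(K'-L)}$. On the outgoing ray $u$ is constant. On the ingoing ray, (\ref{est}) shows that $u$ decreases by at most $2Lu^{\beta(K'-L)}$, which is less than $u/2$ for large $K'$. As $u/2\ge u^2$, both rays stay in $\mathcal A_{(K'-L)/2}$. Hence the $\mathcal A_K$ are late sets.

On these sets $P,Q\le C$ by (\ref{est}). Lemma 2 applied to $-P$ and $-Q$ in (\ref{PQ}) then gives $P,Q\ge1/C$ on $\mathcal A_K$ for large $K$.

\medskip\noindent{\it Step 3: approach to a homogeneous solution.} Constant data on a cylinder develop into a Kantowski-Sachs solution, for which $P=Q$ and
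\begin{equation}\label{ode}
\frac{d\psi}{d\ln r}=\psi(P-1),\quad
\frac{dP}{d\ln r}=\Gamma-(\mu-2)P-P^2,\quad
\frac{d\mu}{d\ln r}=\mu(F-\mu).
\end{equation}
Here $F=F(\psi,\psi(P-1))=\mu_N+O(\psi^2)$. This system has the fixed point $(0,P_*,\mu_N)$, where $P_*$ is the positive root of
\[
P_*^2+\frac{P_*}{\gamma}=1+\frac1\gamma+\frac{2\mu_N}{\gamma}.
\]
Thus $P_*>1$. The eigenvalues at the fixed point are $P_*-1$, $-2P_*-1/\gamma$ and $-\mu_N$. The unstable manifold is a smooth curve $P=\hat P(\psi)$, $\mu=\hat\mu(\psi)$, and $\hat P>1$ for $|\psi|\le\delta$.

For the inhomogeneous solution put
\[
y_1=\ln\frac{P}{\hat P(\psi)},\qquad y_2=\ln\frac{Q}{\hat P(\psi)},\qquad y_3=\mu-\hat\mu(\psi).
\]
On $\mathcal A_K$ with large $K$ we have $|y_1|,|y_2|\le C$ and $|y_3|\le C\delta$. By (\ref{t3}), (\ref{PQ}) and $D_u\psi=\psi(Q-1)$, both $D_uy_1$ and $D_uy_3$ are smooth functions of $\psi$ and $y=(y_1,y_2,y_3)$. They vanish at $y=0$ for every $\psi$, because the curve is invariant under (\ref{ode}). They therefore differ from their values at $\psi=0$ by $O(\delta|y|)$. This gives
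\begin{align}
D_uy_1&=\gamma^{-1}(e^{-y_1}-1)+P_*(e^{-y_1}-e^{y_2})+O(\delta|y|+|y_3|),\label{y1}\\
D_uy_3&=-\mu_Ny_3+O(\delta|y|),\label{y3}
\end{align}
with constants depending only on $\omega$. The equation for $D_vy_2$ is (\ref{y1}) with $y_1\leftrightarrow y_2$.

Let $R$ now be the largest value of $\overline Y$ among $Y=\pm y_1,\pm y_2$, so that $0\le R\le C$. Lemma 2 applied to $\pm y_3$ gives $\overline{|y_3|}\le C\delta R$. Next apply Lemma 2 to the function $Y$ which realizes $R$. In the limit the term with $P_*$ makes a nonpositive contribution to $DY$, and for either sign we obtain
\begin{equation}
0\le-\gamma^{-1}(1-e^{-R})+C\delta R .
\end{equation}
For small $\delta$ this forces $R=0$. Hence $\sup_{\mathcal A_K}|y|\to0$ as $K\to\infty$. In particular, for large $K$, both $P$ and $Q$ exceed a constant greater than $1$ on $\mathcal A_K$.

\medskip\noindent{\it Step 4: leaving $\mathcal R$.} No outgoing ray stays in $\mathcal R$, since $D_v\ln|\psi|=P-1$ would make $|\psi|$ unbounded on it. Let $o(u)$ be its last point in $\mathcal R$. For small $u$, any point with $\psi=-\delta$ in the past of $o(u)$ has $a,b<0$, by (\ref{far}) and Step 3. So $\psi$ decreases from that point in both future null directions. Since $\psi\ge-\delta$ in the past of $o(u)$, the point must be $o(u)$ itself.

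By the implicit function theorem, the points $o(u)$ with small $u>0$ form a smooth spacelike curve $\Sigma$ on which $\psi=-\delta$. By (\ref{far}) and Step 3, as $u\to0$ along $\Sigma$,
\begin{equation}\label{lim}
a,\,b\to-\delta\big(\hat P(-\delta)-1\big)<0,\qquad \mu\to\hat\mu(-\delta).
\end{equation}

\medskip\noindent{\it Step 5: collapse of the homogeneous solution.} Let $-dt^2+X^2dx^2+r^2d\Omega^2$ be the Kantowski-Sachs solution which at $t=0$ has $r=1$, $\psi=-\delta$ and the limiting values (\ref{lim}). It satisfies
\begin{equation}\label{ks}
\frac{d}{dt}(r^2\dot X)=Xz,\quad
\frac{d}{dt}(Xr\dot r)=X(z-1),\quad
\frac{d}{dt}(Xr^2\dot\psi)=2X(e^\psi-1),
\end{equation}
and $2r\dot r\dot X/X+1+\dot r^2=r^2\rho_q$. Initially $\dot\psi<0$. Also $\dot X>0$, because this holds for (\ref{nar}) and $\delta$ is small. By (\ref{ks}) both signs persist.

Suppose that $\dot r\ge0$ as long as the solution exists. Then $\rho_q$ is nonincreasing, $\dot r/r\le\sqrt{\rho_q}$, and $X$ obeys a linear equation. So the solution exists for all $t>0$. With $I=\int_0^tX\,dt\to\infty$, equations (\ref{ks}) give
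\[
Xr^2\dot\psi\le-2(1-e^{-\delta})I,\qquad
0<\dot X(0)\le\frac{d}{dt}(Xr^2)\le\mbox{const}+3(1+\gamma)I .
\]
Hence $Xr^2\to\infty$, and at late times $\dot\psi\le-\epsilon\,\frac{d}{dt}\ln(Xr^2)$ for some $\epsilon>0$. So $z\to0$. The second equation in (\ref{ks}) then makes $\dot r$ negative, which is a contradiction. Therefore the solution reaches $\dot r<0$ while it is still regular, and its spheres are then trapped.

\medskip\noindent{\it Step 6: trapped spheres.} The scaling $g\to s^2g$, $\phi\to\phi+(2/\lambda)\ln s$ preserves the field equations and leaves $\psi,a,b,\mu$ unchanged. Given a small $u_0>0$, use it to set $r=1$ at $o(u_0)$. Take null coordinates $\tilde u,\tilde v$ which vanish at $o(u_0)$ and satisfy $\tilde u+\tilde v=0$ and $r_{\tilde v}=r$ on $\Sigma$. Since $\psi$ is constant on $\Sigma$, we have along $\Sigma$
\begin{equation}
r_{\tilde u}=\frac ab\,r,\qquad \frac{d\ln r}{d\tilde v}=1-\frac ab,\qquad
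r_{\tilde v\tilde v}=\frac{dr}{d\tilde v}+r_{\tilde u\tilde v}.
\end{equation}
By (\ref{est}) and (\ref{far}), $r_u/r\ge1/u$ on $\Sigma$ for small $u$. So the part of $\Sigma$ with $u\le u_0$ covers the whole range $\tilde v\ge0$.

Write the solution of Step 5 in the same gauge, and choose $L$ such that its sphere at $(\tilde u,\tilde v)=(0,L)$ is trapped. Let $u_0\to0$. On the segment $0\le\tilde v\le L$ of $\Sigma$, (\ref{lim}) shows that $r$, $\phi$, $A$ and the first derivatives of $r$ and $\phi$ converge uniformly to their homogeneous values. So does $r_{\tilde v\tilde v}$, and by (\ref{e4}) so does $(\ln A)_{\tilde v}$.

By (\ref{e1})--(\ref{e3}), the eight functions $r$, $\phi$, $\ln A$, $r_{\tilde u}$, $r_{\tilde v}$, $\phi_{\tilde u}$, $\phi_{\tilde v}$, $(\ln A)_{\tilde v}$ satisfy a closed system of transport equations along the two null directions, with smooth right sides. Gronwall's inequality shows that for small $u_0$ the solution exists on the triangle $\tilde u\le0$, $\tilde v\le L$, $\tilde u+\tilde v\ge0$, and is uniformly close there to the homogeneous one. Its sphere at $(0,L)$ is therefore trapped, and this sphere lies on the ray $u=u_0$. This proves (c) and completes the proof of Theorem 1.

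\section{Largest black hole for a general value of $\omega$}

By a {\it black hole horizon} we mean a future complete outgoing null hypersurface $u=0$ such that there are future incomplete outgoing rays with arbitrarily small $u>0$. The horizon of Theorem 1 is an example.

\begin{theorem}
Let $-1<\omega<-\frac13$. On every black hole horizon in the maximal development of smooth spherically symmetric data,
\begin{equation}\label{bound}
\liminf\,Vr^2\le1+\gamma=\frac{2}{|1+3\omega|},
\end{equation}
where the limit is taken to the future. The constant cannot be lowered.
\end{theorem}

\begin{proof}
The horizon of Theorem 1 gives equality. To prove the inequality, let $u=0$ be future complete, choose $v$ so that $A=1$ on it, and suppose that $\psi\ge\psi_0>0$ on it for large $v$. We show that all rays with small $u>0$ are then complete.

We first work on $u=0$. There $r$ is concave and positive, so either $r_v>0$ always or $r_v=0$ eventually. By (\ref{e1}), $rr_u\to\infty$. Hence for large $v$ we have $r_u>0$ and
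\begin{equation}\label{J}
J\equiv\partial_v\ln(rr_u)=\frac{A(z-1)}{4rr_u}>0,\qquad \int^\infty J(0,v)\,dv=\infty .
\end{equation}

Fix $\mu_0$ with $2<\mu_0<\mu_F$. We claim that $1/\mu=N/(z-1)$ is eventually at most $1/\mu_0$. This is trivial if $r_v=0$ eventually. Otherwise (\ref{t3}) and (\ref{F}) give
\begin{equation}\label{inv}
D_v(1/\mu)\le1-\mu_F/\mu ,
\end{equation}
so the claimed inequality persists once it holds. If it never held, then $D_v\ln(rr_u)=\mu<\mu_0$ would force $r\to\infty$. The right side of (\ref{inv}) would stay below a negative constant, and $1/\mu$ would become negative. This proves the claim.

It follows that $\partial_v\ln r_u=J(1-1/\mu)\ge J/2$, so $r_u\to\infty$. By (\ref{W}), $W_{uv}\ge\psi_0r_{uv}$, so $W_u\to\infty$. Choose $v_1$ so large that the preceding inequalities hold for $v\ge v_1$ and $W_u(0,v_1)>0$. Choose $u_1>0$ so that $r_u,W_u>0$ on the segment $v=v_1$, $0\le u\le u_1$.

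Now consider the part of the development with $0\le u\le u_1$ and $v\ge v_1$. Suppose that $r_u>0$ and $\psi>0$ in the past of one of its points, within this strip. Then (\ref{e1}) gives $r_v>0$ for $u>0$. The mirror image of (\ref{inv}) gives $1/\mu\le1/\mu_0$. Then (\ref{W}) gives $r_{uv}>0$ and $W_{uv}>0$. Hence $r_u\ge r_u(u,v_1)>0$, $W_u>0$ and $W\ge W(0,v)>0$. By continuity all these inequalities hold throughout the strip.

Take a ray $u=u_0$ with $0<u_0\le u_1$. If it ends at a finite value of $v$, then some ray $u=u'$ with $0<u'<u_0$ extends beyond that value, because the development is open. Lemma 1, with initial curve made of $v=v_1$ and $u=u'$, shows that $r\to\infty$ on the ray $u=u_0$.

Suppose instead that the ray extends to $v=\infty$. For $u>0$ we have $J=\mu r_v/r$, so (\ref{t1}) and (\ref{t3}) give
\[
D_u\ln J=F-2>0 .
\]
Thus $J(u,v)\ge J(0,v)$. By (\ref{J}), $rr_u\to\infty$ uniformly for $0\le u\le u_0$ as $v\to\infty$. Integrating in $u$ gives $r(u_0,v)\to\infty$. In both cases the ray is complete, so $u=0$ is not a black hole horizon.
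\end{proof}

As $\omega\to-1$ the constant in (\ref{bound}) tends to $1$, in agreement with $\Lambda r^2\le1$. For $\omega>-1$, Theorem 1 shows that simply replacing $\Lambda$ by $V$ gives a false bound for event horizons. The sharp constant is $2$ at $\omega=-\frac23$, and it diverges as $\omega\to-\frac13$. There is no conflict with the bound of \cite{hsn} for marginally trapped surfaces, since the spheres on our horizon expand in both null directions.

\section{Comparison with the static Nariai black holes}

\subsection{Radius and proper distance}

The field $\phi$ serves as a clock for comparing the black hole with the surrounding universe. Let $H$ be the Hubble rate of the Friedmann solution at the value which $\phi$ takes on the horizon. From $V=\mu_FH^2$ and $Vr^2=1+\gamma$,
\begin{equation}
rH=\frac{2}{\sqrt{3(1-\omega)\,|1+3\omega|}} .
\end{equation}
The black hole radius is thus a fixed multiple of the Hubble radius at all times. For $\omega=-\frac23$ we have $r=t/\sqrt3$ and $rH=2/\sqrt5$. By (\ref{nar}), the proper distance between the two horizons at constant $t$ is $2\gamma t$.

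\subsection{Temperature}

Both horizons are generated by the homothety $\xi=-\eta\partial_\eta-x\partial_x$. The conformally invariant surface gravity of Jacobson and Kang \cite{jk} is defined by $\nabla_\alpha(\xi^2)=-2\kappa\xi_\alpha$, and it gives $|\kappa|=1$ on both horizons. Normalizing $\xi$ at the geodesic observer $x=0$ gives the common geometric temperature
\begin{equation}
T=\frac{1}{2\pi r\sqrt{1+2\gamma}}=\frac1{2\pi\gamma t}.
\end{equation}
The table compares the three Nariai black holes. The Kiselev column follows from \cite{fernando}, and $\rho$ is the dark energy density at the horizon. The columns agree as $\omega\to-1$.

\begin{center}
\begin{tabular}{lccc}
\hline
 & $\Lambda$ & Kiselev & quintessence field\\
\hline
radius & constant & constant & proportional to $t$\\
$\rho r^2$ & $1$ & $1$ & $(1+\gamma)(1+3\gamma)/(1+2\gamma)$\\
$2\pi rT$ & $1$ & $(1+\gamma)^{-1/2}$ & $(1+2\gamma)^{-1/2}$\\
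\hline
\end{tabular}
\end{center}

\subsection{Entropy}

In our units a horizon has entropy $8\pi^2r^2$. The event horizon of the Friedmann solution has radius $(1+\gamma)/H$; call its entropy $S_F$. The total entropy $S$ of the two Nariai horizons, and its ratio to $S_F$ at the same value of $\phi$, are
\begin{equation}
S=\frac{16\pi^2\gamma^2t^2}{1+2\gamma},\qquad \frac{S}{S_F}=\frac{2}{3+2\gamma}.
\end{equation}
The ratio is $\frac25$ at $\omega=-\frac23$. It tends to the Schwarzschild-de Sitter value $\frac23$ as $\omega\to-1$.

\section{Conclusions}

For every $-1<\omega<-\frac13$ we have constructed a Nariai black hole in a universe driven by a scalar quintessence field, with no slow roll or test field approximation. Its event horizon and its cosmological horizon have equal radii and grow as fast as the Hubble radius. The black hole attains the bound (\ref{bound}), which holds for every future complete spherical black hole horizon in the theory.

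The initial data are finely tuned, and the initial slice already crosses the event horizon. We do not claim that this growth is stable or typical, and the positive eigenvalue $P_*-1$ shows that the Nariai solution has an unstable mode. We have also not described the deep interior of the black hole.

It remains to be decided whether (\ref{bound}) has an analogue without spherical symmetry, and whether it holds for all positive potentials with $|dV/d\phi|\le\lambda V$. The late time behavior of black holes which start close to the one constructed here is another natural problem.

\end{document}
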